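# Holographic micro-trap arrays with guaranteed light efficiency

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove two lower bounds on the light that a phase-only hologram can deliver to $N$ optical dipole traps. For any $N\ge256$ sites in three dimensions and any illumination, every site can receive at least $(1/2-4/\sqrt N)/N$ of the intensity it would receive alone. An iterative algorithm with a proven stopping time approaches this value, and the constant $1/2$ cannot be raised above $\pi/4$. For square arrays we construct holograms with exactly equal traps that lose only a fraction $O(N^{-1/2+\varepsilon})$ of the light. The results are theoretical and use scalar diffraction with continuous phase control. The first is also extended to pixelated modulators.

## 1. Introduction

A neutral-atom quantum register needs one trap per qubit, and each trap must be deep enough to hold its atom. Bergamini et al. [1] showed that a spatial light modulator (SLM) can generate reconfigurable arrays of single-atom traps. Laser power limited them to five traps. SLMs now produce about $10^4$ traps [2], and metasurfaces 360,000 foci [3], but power is still a central constraint. One therefore needs to know how much light can be guaranteed to the weakest trap.

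Holograms are usually found by weighted Gerchberg–Saxton iteration [4], which performs well but carries no such guarantee. Upper bounds go back to Wyrowski [5]. The closest work is that of Wen et al. [6]. They bound the weakest-trap intensity from above, and show that the bound is attained asymptotically for a filled lattice region of fixed shape and for certain two-plane arrays. Their main text gives no rate of convergence and no lower bound for a general set of sites.

Harmonic analysis supplies partial answers. Nazarov's theorem [7] gives every site a constant times $1/N$, but it assumes a Bessel inequality for the trap modes, and the constant depends on that inequality. Ball's complex plank theorem [8] needs no such assumption, but it constrains only the total power, so it does not apply to a phase-only device.

For square arrays one can multiply two one-dimensional designs. Quadratic phases give errors of order $N^{-1/4}$, with uniformity only in mean square [9, 10]. Kahane's ultraflat polynomials [11], as refined by Bombieri and Bourgain [12], give exact uniformity with loss $O(N^{-1/18+\varepsilon})$.

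This article gives a guarantee that holds for every geometry (Theorem 1). It also obtains exact uniformity for square arrays with loss exponent $1/2-\varepsilon$ (Theorem 2). To our knowledge both results are new.

## 2. The modulator model

Let $\mu$ be the incident amplitude on the SLM, normalized to a probability measure, and let $u$ be the modulation. Up to a constant depending on the site, the field at site $j$ is

$$c_j(u)=\int u\,\overline{f_j}\,d\mu,\qquad |f_j|=1 .$$

The phase of $f_j$ contains the tilt, the defocus and any known aberration. We assume nothing else about it.

The hologram $u=f_j$ gives the largest possible value, $|c_j|=1$. Thus $|c_j|^2$ is the intensity relative to that obtained when the whole SLM serves site $j$. The figure of merit is

$$\eta(u)=N\min_j|c_j(u)|^2 .$$

A phase-only hologram has $|u|=1$. The following standard argument allows us to work with $|u|\le1$. We write $q(u)=\sqrt{1-|u|^2}$ and $e(s)=e^{2\pi is}$.

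**Lemma.** *Let $|u|\le1$.*

*(i) If $\mu$ has a density, some phase-only hologram has exactly the same fields $c_j$.*

*(ii) If $\mu$ consists of pixels of weight at most $\mu_{\max}$, some phase-only hologram reproduces every $c_j$ within $2\mu_{\max}\sqrt{N\ln 5N}$.*

*Proof.* Write $u=(u_++u_-)/2$, where $u_\pm=e^{i\arg u}(|u|\pm iq)$ have modulus one.

(i) By Lyapunov's theorem, the range of a finite-dimensional atomless vector measure is convex. Some set therefore carries exactly half of each integral $\int(u_+-u_-)\overline{f_j}\,d\mu$. Use $u_+$ on that set and $u_-$ elsewhere.

(ii) If more than $N$ pixels have $|u|<1$, some nonzero perturbation supported on them leaves every $c_j$ unchanged. Follow it until another pixel reaches modulus one, and repeat. On the at most $N$ remaining pixels, choose $u_\pm$ independently with equal probabilities. By Hoeffding's inequality, each of the $2N$ real and imaginary errors exceeds $\mu_{\max}\sqrt{2N\ln5N}$ in size with probability at most $2/(5N)$. Some choice avoids all these events. ∎

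## 3. Hologram generation

### 3.1 An iteration for arbitrary sites

Let $N\ge256$, put $t=4/\sqrt N\le1/4$, and fix a tolerance $0<\delta<1$. For $|u|\le 1$ define

$$F(u)=\frac1N\sum_j\ln|c_j(u)|-\int v(u)\,d\mu,\qquad v=2\,[\ln(1+q)-q],$$

and let $Q(u)=\int q(u)\,d\mu$. The penalty $v$ keeps part of the modulation range in reserve, and $Q$ measures this reserve.

**Start.** Begin with $u=0$. For $k=1,\dots,N$, add $\zeta f_k/N$ to $u$, choosing $|\zeta|=1$ to maximize $\sum_{j\le k}\ln|c_j|$.

**Cycle.**

1. If $Q(u)<1/2$, multiply $u$ by the constant $s\in(0,1)$ for which $Q(su)=1/2$.
2. If $\eta(u)\ge(1-\delta)(1/2-t)$, stop. Otherwise let $j$ be the weakest site.
3. Set
$$\psi=\max(q(u)-t,0),\quad D=\int\psi\,d\mu,\quad z_0=-\frac{c_j(u)}D,\quad \rho=\frac1{\sqrt{ND}} .$$
Replace $u$ by $u_z=u+z\psi f_j$, where $z$ maximizes $F(u_z)$ on the circle $|z-z_0|=\rho$.

Maximizing a product of moduli is an idea from proofs of the complex plank theorem [13, 14]. Our use of a circle around a zero resembles Lieb's separation argument for Coulomb systems (see [15]). The new ingredients are $v$ and $\psi$, which enforce the pointwise constraint.

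### 3.2 A saddle hologram for square arrays

Consider an $\ell\times\ell$ block of a planar lattice, so that $N=\ell^2$. Take coordinates in which one period of the hologram is $[0,1]^2$. Assume that $\mu$, folded onto this cell, is uniform. The fields are then Fourier coefficients $\hat u(j,k)$, and Parseval's identity gives $\eta\le1$. For equal traps, $\eta$ is the diffraction efficiency.

We start from the saddle $E=e(nxy)$, the continuous analogue of Frank's phase code [16]. Its local frequency is $(ny,nx)$, so the cell edge $y=0$ feeds the array edge $j=0$. A discontinuity at $y=0$ diffracts light along that edge of the array rather than across it. This suggests that only the corners need repair. Repairing an almost flat chirp is also the strategy of [11, 12].

Fix $0<\gamma\le1/20$ and set

$$g=\lceil\ell^{4\gamma}\rceil,\quad n=\ell-1+2g,\quad L=n^\gamma,\quad\tau=L^{-2},\quad p=\lceil1/\gamma\rceil,\quad r=\lceil4/\gamma\rceil .$$

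Thus $g\asymp L^4$. A linear phase moves the array to $S=\{g,\dots,n-g\}^2$.

Let $G:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Let $\alpha_0$ be the first positive zero of the Bessel function $J_0$. On the cell, put

$$X=x(1-x),\quad Y=y(1-y),\quad Z=\frac{nXY}L,\quad\alpha=\alpha_0G(Z)^p,\quad B=J_0(\alpha).$$

Then $0\le B\le1$, with $B=0$ near the boundary and $B=1$ where $Z\ge2$. The main wave is

$$u_0=EA,\qquad A=\sum_{m=0}^{r-1}\frac1{m!}\Big(\frac{\partial_x\partial_y}{2\pi in}\Big)^mB .$$

For $0\le j,k\le n$, let $a=\min(j,n-j)$ and $b=\min(k,n-k)$, and define

$$W(a)=1-G(2a/g),\qquad h(a)=\tau a\ln a,\qquad\theta_{jk}=\alpha\big(\tfrac an,\tfrac bn\big)\cos\big(2\pi[h(a)-h(b)]\big).$$

The corner wave $w$ is the trigonometric polynomial with coefficients

$$\hat w(j,k)=\frac{e(-jk/n)}n\,W(a)W(b)\Big[e^{i\theta_{jk}}-B\big(\tfrac an,\tfrac bn\big)\Big].\tag{1}$$

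We will add $w$ together with its twin image $-E^2\overline w$. The twin misses the array, and the pair changes the modulus of the hologram only to second order.

## 4. Results

### 4.1 Arbitrary geometries

**Theorem 1.** *For any $\mu$ and any $N\ge256$ unimodular functions $f_j$, the iteration of Section 3.1 stops after at most $4\delta^{-2}N(1+\ln N)$ updates. Its output satisfies $|u|\le1$ and*

$$\eta(u)\ge(1-\delta)\Big(\frac12-\frac4{\sqrt N}\Big).$$

*If $\mu$ has a density, some phase-only hologram has $\eta\ge1/2-4/\sqrt N$.*

*Proof.* The function $v$ is radial and satisfies $-1\le v\le0$. Differentiation gives

$$|u|\,\frac{dv}{d|u|}=2(1-q),\qquad\Delta v=\frac2q\quad(|u|<1).\tag{2}$$

*The start.* At stage $k$, average over $|\zeta|=1$. By Jensen's formula, the mean of each $\ln|c_j|$ with $j<k$ is at least its previous value, and the mean of $\ln|c_k|$ is at least $-\ln N$. The starting hologram therefore has $|u|\le1$ and $F\ge-\ln N$. Also, $F\le1$ whenever $|u|\le1$.

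*Step 1 does not decrease $F$.* By (2),

$$\frac d{ds}F(su)=\frac{2Q(su)-1}s .$$

The function $Q(su)$ is continuous and nonincreasing in $s$, and equals $1$ at $s=0$. Hence the required $s$ exists, and the derivative is nonpositive on $[s,1]$. After this step $Q\ge1/2$, so

$$D\ge\tfrac12-t\ge\tfrac14,\qquad\rho\le t/2 .$$

*Step 3 is admissible.* Let $|z|\le t$. Where $\psi>0$ we have $q(u)=\psi+t$, and so

$$1-|u_z|^2\ge q(u)^2-2t\psi-t^2=\psi^2 .$$

Thus $|u_z|\le1$ and $q(u_z)\ge\psi$ everywhere. Since site $j$ failed the test in step 2,

$$|z_0|^2<\frac{(1-\delta)(1/2-t)}{ND^2}\le(1-\delta)\rho^2 .$$

The disc $|z-z_0|\le\rho$ therefore contains $0$ and lies inside $|z|<t$.

*Step 3 increases $F$.* Where $\psi>0$, (2) gives

$$\Delta_zv(u_z)=\frac{2\psi^2}{q(u_z)}\le2\psi .$$

Hence $\psi|z-z_0|^2/2-v(u_z)$ is subharmonic in $|z|<t$ at every point of the SLM. Each $c_k(u_z)$ is an affine holomorphic function of $z$. It follows that

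$$H(z)=\frac1N\sum_{k\ne j}\ln|c_k(u_z)|+\frac D2|z-z_0|^2-\int v(u_z)\,d\mu$$

is subharmonic. Since $c_j(u_z)=D(z-z_0)$, we have

$$F(u_z)=H(z)+R(|z-z_0|),\qquad R(s)=\frac{\ln(Ds)}N-\frac{Ds^2}2 .$$

By the maximum principle, $H(z)\ge H(0)$ somewhere on the circle $|z-z_0|=\rho$. The function $R$ increases on $(0,\rho]$, so the update raises $F$ by at least

$$R(\rho)-R(\rho\sqrt{1-\delta})=\frac{-\ln(1-\delta)-\delta}{2N}\ge\frac{\delta^2}{4N}.$$

The total increase is at most $1+\ln N$, which bounds the number of updates.

Finally, the set $|u|\le1$ is weakly compact in $L^2(\mu)$ and the $c_j$ are weakly continuous. Let $\delta\to0$ and apply part (i) of the Lemma. ∎

**The constant cannot exceed $\pi/4$.** We use the duality argument of [5]. Take $\mu$ uniform on the unit square and $f_j=e(\lambda^jx)$, with $\lambda$ an integer. If $\zeta_j$ is the phase factor of $c_j$, then

$$\sqrt\eta\le N^{-1/2}\sum_j|c_j|\le\int\Big|N^{-1/2}\sum_j\zeta_jf_j\Big|\,d\mu .$$

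As $\lambda\to\infty$, each nontrivial product of integer powers of the $f_j$ eventually has mean zero. Their joint law therefore tends to that of independent uniform phases. By equicontinuity the right side converges uniformly in the $\zeta_j$, to a limit that does not depend on them. As $N\to\infty$, the central limit theorem and the bounded second moment show that this limit tends to $\sqrt\pi/2$.

### 4.2 Square arrays

**Theorem 2.** *For every $\varepsilon>0$ there is a constant $C_\varepsilon$ with the following property. In the setting of Section 3.2, for every $N=\ell^2$, some phase-only hologram gives all $N$ traps exactly the same intensity, with*

$$\eta\ge1-C_\varepsilon N^{-1/2+\varepsilon}.$$

*Proof.* Constants may depend on $\gamma$ and on orders of differentiation. By enlarging $C_\varepsilon$, we may assume that $n$ is large.

**(a) Coefficients of the main wave.** The derivatives of $\alpha$ and $B$ vanish unless $1\le Z\le2$. In that region $XY\asymp L/n$, and the chain rule gives

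$$|\partial_x^s\partial_y^{s'}Z|+|\partial_x^s\partial_y^{s'}\alpha|+|\partial_x^s\partial_y^{s'}B|\le CX^{-s}Y^{-s'}.\tag{3}$$

Extend $A$ and $B$ by zero to the plane, and denote their Fourier transforms by $\tilde A$ and $\tilde B$. The transform of $e(nxy)$ is $n^{-1}e(-\xi\xi'/n)$, so

$$\hat u_0(j,k)=\frac{e(-jk/n)}n\iint\tilde A(\xi,\xi')\,e\Big(\frac{\xi k+\xi'j-\xi\xi'}n\Big)\,d\xi\,d\xi'.$$

By construction, $\tilde A$ is $\tilde B$ times the Taylor polynomial of degree $r-1$ of $e(\xi\xi'/n)$. The integral therefore differs from $B(k/n,j/n)$ by at most

$$Cn^{-r}\iint|\xi\xi'|^r|\tilde B|\le Cn^{-r}\max_{s,s'\le2}\|\partial_x^{r+s}\partial_y^{r+s'}B\|_\infty\le Cn^2L^{-r}\le Cn^{-2}.$$

By symmetry $B(k/n,j/n)=B(a/n,b/n)$, and $W(a)W(b)=1$ on $S$. With (1), this gives

$$\hat u_0(j,k)+\hat w(j,k)=\frac{e(-jk/n)\,e^{i\theta_{jk}}}n+O(n^{-3})\qquad\text{on }S.\tag{4}$$

**(b) Modulus of the main wave.** Write $G$ for $G(Z)$. The function $1-B$ is $G^{2p}$ times a smooth positive function of $G\in[0,1]$. Hence, by (3),

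$$|A|\le1-cG^{2p}+C\sum_{m=1}^{r-1}L^{-m}G^{2\max(p-m,0)}$$

for some $c>0$. Let $C_0$ be a large constant. Where $G^2\ge C_0/L$, the $m$-th term of the sum is at most $C_0^{-m}G^{2p}$, so $|A|\le1$. Elsewhere each term is $O(L^{-p})$. In both cases

$$|u_0|\le1+C/n.\tag{5}$$

**(c) Size of the corner wave.** A nonzero coefficient in (1) requires $a,b\ge g/2$ and $Z(a/n,b/n)<2$. It follows that

$$ab\le8nL,\qquad a,b\le16nL/g=o(n).$$

Thus $w$ is a sum of four parts $w_\kappa$, with $\kappa\in\{0,1\}^2$, whose frequencies lie within $o(n)$ of $n\kappa$.

Put $\sigma_i=(-1)^{\kappa_i}$. The expansion $e^{i\alpha\cos\phi}=\sum_mi^mJ_m(\alpha)e^{im\phi}$ gives

$$w_\kappa=\frac{e(n\kappa_1x+n\kappa_2y)}n\sum_{m\ne0}i^m\sum_{a,b}\Gamma_m(a,b)\,e\big(mh(a)+\sigma_1ax\big)\,e\big(-mh(b)+\sigma_2by\big),$$

where

$$\Gamma_m=W(a)W(b)\,J_m\big(\alpha(\tfrac an,\tfrac bn)\big)\,e(-\sigma_1\sigma_2ab/n).$$

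As a function of real variables, $\Gamma_m$ is smooth and compactly supported in $(0,n/2)^2$.

On $[0,\alpha_0]$, the function $J_m$ and each of its derivatives are $O(2^{-|m|})$. This follows from $|J_m(\alpha)|\le(\alpha/2)^{|m|}/|m|!$ and $2J_m'=J_{m-1}-J_{m+1}$. Together with (3) and $ab\le8nL$, it yields

$$|\partial_a^s\partial_b^{s'}\Gamma_m|\le C2^{-|m|}(L/a)^s(L/b)^{s'}.\tag{6}$$

The terms with $|m|>L$ contribute $O(n2^{-L})$, so we may assume $1\le|m|\le L$.

We use van der Corput's estimate [17, Theorem 2.2]: if $\lambda\le|\phi''|\le2\lambda$ on an interval $I$, then

$$\Big|\sum_{a\in I}e(\phi(a))\Big|\le C\big(|I|\lambda^{1/2}+\lambda^{-1/2}\big).$$

Here $|\phi''|=|m|\tau/a$ and $\tau\le|m|\tau\le1$. Every partial sum within $[a_1,2a_1)$ is therefore $O(L\sqrt{a_1})$, and likewise for $b$.

By (6), partial summation in both variables costs a factor $C2^{-|m|}L^2$. A dyadic block thus contributes $O(2^{-|m|}L^4\sqrt{a_1b_1})$ to the sum over $a,b$. There are $O(\ln^2n)$ contributing blocks, each with $a_1b_1\le8nL$. Hence

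$$\|w_\kappa\|_\infty\le CL^5n^{-1/2}.\tag{7}$$

**(d) Location of the corner wave.** Let $x',y'\in[-\frac12,\frac12)$ represent $x,y$ modulo one. We claim that $w_\kappa=O(n^{-3})$ outside

$$\Omega_\kappa=\{\tau/2\le|x'|,|y'|\le1/10,\ \ \sigma_1\sigma_2x'y'<0\}.$$

On the support of $\Gamma_m$, and for large $n$, both $|m|h'(a)$ and $|m|h'(b)$ lie in $[\tau,1/20]$. Suppose that $-\operatorname{sgn}(m)\sigma_1x'\notin[\tau/2,1/10]$. Then $\phi(a)=mh(a)+\sigma_1ax'$ satisfies

$$|\phi'-\nu|\ge c\tau(1+|\nu|)\qquad\text{for every integer }\nu .$$

Put $\Lambda=g/L\asymp L^3$. We have $\partial_a^s\Gamma_m=O(2^{-|m|}\Lambda^{-s})$ by (6), and $\phi^{(s)}=O(\tau\Lambda^{1-s})$ for $s\ge2$.

Poisson summation turns the sum over $a$ into $\sum_\nu\int\Gamma_m\,e(\phi(a)-\nu a)\,da$. Each integration by parts gains a factor $C/[\tau\Lambda(1+|\nu|)]$. Since $\tau\Lambda\asymp L$, the sum is smaller than any fixed power of $1/n$.

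The same argument applies to the sum over $b$, unless $\operatorname{sgn}(m)\sigma_2y'\in[\tau/2,1/10]$. Outside $\Omega_\kappa$, at least one of the two arguments applies for each $m$. This proves the claim.

**(e) The twin image.** Choose smooth cutoffs $0\le\chi_\kappa\le1$, equal to $1$ on $\Omega_\kappa$ and with derivatives of order $s$ bounded by $C\tau^{-s}$. Take their supports in

$$\{\tau/4\le|x'|,|y'|\le1/5,\ \ \sigma_1\sigma_2x'y'<0\}.$$

Define

$$w_*=\sum_\kappa\chi_\kappa w_\kappa,\qquad u_1=u_0+w_*-E^2\overline{w_*}.$$

By (d), $w_*=w+O(n^{-3})$ uniformly. On the supports of the cutoffs, $Z\ge cn/L^5>2$, so $u_0=E$ and

$$u_1=E\,\big[1+2i\operatorname{Im}(\overline Ew_*)\big].$$

Elsewhere $u_1=u_0$. By (5) and (7),

$$\|u_1\|_\infty\le1+CL^{10}/n.\tag{8}$$

It remains to check that the twin misses the array. Its coefficient at $(j',k')\in S$ is a sum of $O(n^2)$ bounded multiples of integrals

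$$\iint\chi_\kappa\,e\big(2nxy-(j+j')x-(k+k')y\big)\,dx\,dy,\qquad(j,k)=n\kappa+o(n).$$

Near the cell corner $(x,y)=(\kappa_2,\kappa_1)$ one has $\sigma_1\sigma_2x'y'>0$. The two pieces of the support of $\chi_\kappa$ therefore lie near other corners. On each piece, either $|y-\kappa_1|\ge4/5$ throughout or $|x-\kappa_2|\ge4/5$ throughout. In the first case,

$$|2ny-j-j'|\ge\tfrac85n-o(n)-n\ge n/2,$$

and each integration by parts in $x$ gains a factor $C/(n\tau)$. In the second case we integrate in $y$ instead. The twin's coefficients on $S$ are thus $O(n^{-3})$, and $\hat u_1$ is given on $S$ by the right side of (4).

**(f) Exact uniformity.** Subtract from $u_1$ the trigonometric polynomial formed by the $O(n^{-3})$ errors on $S$. Its modulus is $O(1/n)$, so (8) still holds. Every coefficient on $S$ now has modulus exactly $1/n$.

Divide by the bound in (8) and apply part (i) of the Lemma. The resulting phase-only hologram has equal traps, with

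$$\eta=\frac{\ell^2}{n^2\,(1+CL^{10}/n)^2}\ge1-C'N^{-1/2+5\gamma}.$$

Take $\gamma=\min(\varepsilon/5,1/20)$. ∎

The folded illumination need not be exactly uniform. If its density $d$ is everywhere at least $d_0>0$, multiply the hologram by $d_0/d$ before applying the Lemma. The traps stay exactly equal and $\eta$ is multiplied by $d_0^2$.

### 4.3 The zeroth order and individual sites

In Theorem 2, any $K$ traps can be dimmed to prescribed levels or extinguished. Add $K$ plane waves of amplitude at most $1/\ell$, divide by $1+K/\ell$, and apply the Lemma. The other traps remain exactly equal and lose a fraction at most $2K/\sqrt N$ of their intensity.

If the array covers the optical axis, the zeroth order is one of its sites. In this ideal model it can be kept as a trap or removed completely, without changing the loss exponent.

### 4.4 Power needed for single-atom trapping

Atoms are captured only above a threshold trap depth [1]. Suppose that a power $P_1$ reaches this threshold at any one site served alone. Then a power $NP_1/\eta$ reaches it at all sites together.

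As an example, take $N=10^4$ and a uniformly illuminated SLM of $2000\times2000$ pixels. Theorem 1 with small $\delta$, followed by part (ii) of the Lemma, gives

$$\sqrt\eta\ge\sqrt{0.46}-0.017,\qquad\text{so}\qquad\eta>0.43 .$$

A power of $2.4\,NP_1$ therefore suffices for every arrangement of the sites.

## 5. Conclusion

For large $N$, the efficiency that a phase-only hologram can guarantee over all geometries lies between $1/2$ and $\pi/4$. The lower value is approached by an iteration that provably terminates. For square arrays, exact uniformity is compatible with a loss of $O(N^{-1/2+\varepsilon})$.

These results have limits. They control the intensity at the trap sites and do not address the shape of each potential well. Theorem 2 assumes continuous spatial control, and its constant is not evaluated. We therefore do not claim that it outperforms numerically optimized lattice holograms at present sizes, which reach about 96–98% of their upper bounds [6]. No experiment or simulation is reported. The best constant in Theorem 1 and the optimality of the exponent in Theorem 2 remain open.
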